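# Lossless Strichartz estimates for rough two-dimensional gravity–capillary waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two-dimensional gravity–capillary waves with data in $H^{s+1/2}\times H^s$, $s>17/8$, satisfy the same Strichartz estimates as the linearized flow, including the endpoint $L^4_tL^\infty_x$. The data may be large and the bottom is arbitrary. Lossless estimates were previously known for $s>11/2$, with a Besov substitute at the endpoint. We also prove local well-posedness for $s>17/8$.

## 1. Introduction

The fluid occupies a connected domain $\mathcal O\cap\{y<\eta(t,x)\}$. Here $\mathcal O\subset\mathbb R^2$ is a fixed connected open set with arbitrary boundary, possibly $\mathcal O=\mathbb R^2$. We say that the *depth is at least $d$* if $\mathcal O$ contains the $d$-neighbourhood of the free surface.

Let $\psi$ be the trace of the velocity potential and $G(\eta)$ the Dirichlet–Neumann operator. With gravity $g>0$ and surface tension $1$, the equations are
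$$
\eta_t=G(\eta)\psi,\qquad \psi_t=\kappa-g\eta-\tfrac12\psi_x^2+\tfrac12\ell^2B^2, \tag{1}
$$
where
$$
\ell=\sqrt{1+\eta_x^2},\quad \kappa=(\eta_x/\ell)_x,\quad B=\ell^{-2}(G(\eta)\psi+\eta_x\psi_x),\quad V=\psi_x-B\eta_x .
$$
The pair $(V,B)$ is the velocity on the surface. Put $\mathcal H^s=H^{s+1/2}(\mathbb R)\times H^s(\mathbb R)$. We study the estimates
$$
\|\langle D\rangle^{s+\frac12-\varsigma}\eta\|_{L^p([0,T];L^q)}+\|\langle D\rangle^{s-\varsigma}\psi\|_{L^p([0,T];L^q)}\le C,\qquad \frac2p+\frac1q=\frac12,\quad 2\le q\le\infty. \tag{2}
$$
For the linear flow $e^{-it|D|^{3/2}}$, scaling shows that the best value is $\varsigma=1/(2p)$. We call (2) with this value *lossless*.

### Previous results

- Christianson, Hur and Staffilani [CHS] proved the analogue of (2), in an arclength formulation, with $\varsigma=1/p$, $q<\infty$ and $s$ large. They expected $1/(2p)$ to be the optimal value.
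- Alazard, Burq and Zuily proved local well-posedness for $s>5/2$ [ABZ1]. In [ABZ2] they obtained $\varsigma=1/4$ at $p=4$, in Hölder norms, for $s>5/2$. They also proved the **lossless estimate for $s>11/2$ and $q<\infty$**. At $q=\infty$ their estimate is in $B^\sigma_{\infty,2}$, which does not control $\|\langle D\rangle^\sigma\cdot\|_{L^\infty}$.
- De Poyferré and Nguyen [PN1, PN2] and Ai [A2] obtained Strichartz estimates with loss, and well-posedness, below $s=5/2$.
- For large data and general bottoms the lowest threshold is Nguyen's [N]: well-posedness for $s>9/4$, with any $\varsigma>1/4$ at $p=4$. He asked whether this loss is optimal for rough solutions.
- In infinite depth, for data that are small in a Hölder norm, Wan [W] proved well-posedness at the regularity corresponding to $s>2$. His proof uses modified energies and gives no Strichartz estimate.

### New results

Consider solutions with depth bounded below in the class
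$$
L^\infty([0,T];\mathcal H^s)\cap L^4([0,T];C^{5/2+\varepsilon}\times C^{2+\varepsilon})\quad\text{for some }\varepsilon>0. \tag{3}
$$

**Theorem 1.** *Let $s>17/8$, and take data in $\mathcal H^s$ with depth at least $d>0$. There are $T,C>0$, depending only on $s,g,d$ and the norm of the data, and a solution $(\eta,\psi)\in C([0,T];\mathcal H^s)$ of (1) which satisfies (2) with $\varsigma=1/(2p)$ for all $2\le q\le\infty$ (with $C$ also depending on $q$). In particular,*
$$
\langle D\rangle^{s+3/8}\eta,\ \ \langle D\rangle^{s-1/8}\psi\ \in\ L^4([0,T];L^\infty(\mathbb R)).
$$
*The solution is unique in the class (3), and depends continuously on the data in $C([0,T];\mathcal H^s)$.*

For $s>5/2$ the second condition in (3) is automatic, so the theorem covers all solutions considered in [ABZ1, ABZ2].

Theorem 1 rests on an a priori estimate valid for all $s>2$. A *smooth* solution is one with values in $H^\infty\times H^\infty$. Put
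$$
M=\|(\eta,\psi)\|_{L^\infty([0,T];\mathcal H^s)},\qquad n(t)=1+\|\eta(t)\|_{C^{5/2+\varepsilon}}+\|\psi(t)\|_{C^{2+\varepsilon}},\qquad N=\|n\|_{L^4(0,T)}.
$$

**Theorem 2.** *Let $s>2$, $0<\varepsilon<\min(s-2,\frac12)$ and $T\le1$. Every smooth solution with depth at least $d$ satisfies (2) with $\varsigma=1/(2p)$ for all $2\le q\le\infty$, and $C=C(s,\varepsilon,q,g,d,M,N)$.*

Thus the threshold for lossless estimates drops from $11/2$ to $17/8$, and the $L^\infty$ endpoint is new even for smooth solutions. The norms $M,N$ are those of [N], so Theorem 2 shows that the loss there is not optimal. The threshold for large-data well-posedness drops from $9/4$ to $17/8$.

For $2<s\le17/8$ our estimate is conditional on $N$, and we do not recover Wan's small-data theorem. The number $17/8$ is the limit for arguments that require a velocity in $L^1_tW^{1,\infty}_x$. Indeed, a linear wave packet of frequency $\lambda$ and width $\lambda^{-1/4}$, normalized in $H^s$, keeps the amplitude $\lambda^{1/8-s}$ for a unit time.

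### Method and credit

We first reduce (1) to the equation $(\partial_t+W\partial_\alpha+i|D|^{3/2})v=f$ in the arclength variable. This follows the strategy of [ABZ2], but we use an exact unitary change of variables instead of paracomposition. An identity of Ambrose and Masmoudi [AM], also used in [CHS], gives $W_t$ a special form.

That form allows a gauge after which the rays solve a frequency-independent ODE with Lipschitz coefficients. We build wave packets on these rays without smoothing any coefficient. We use a separate parametrix for each dyadic value of $|t-t'|$ and absorb the errors into the unknown Strichartz constant.

Using the evolution equation of a coefficient to integrate it along rays is an idea of Ai [A1] for gravity waves. For gauge transforms see [HIKK]. For wave packets scaled to $|t-t'|$ see [KT].

## 2. Tools and quoted results

Outside Section 3, implicit constants may depend on $s,\varepsilon,g,d,M$, but not on $n$. Note that $\|\eta\|_{C^{2+\varepsilon}}\lesssim1$.

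### An endpoint norm

Let $P_\lambda$, $\lambda=1,2,4,\dots$, be inhomogeneous Littlewood–Paley projections. For $\lambda\ge2$ their symbols are supported in $\lambda/2\le|\xi|\le2\lambda$. Put
$$
\omega_\lambda(x)=\lambda\langle\lambda x\rangle^{-3/2},\qquad \|f\|_{Z^\sigma}=\Big\|\sum_\lambda\lambda^\sigma\,\omega_\lambda*|P_\lambda f|\Big\|_{L^\infty}.
$$
For real $0<\mu\le\lambda$ we have the elementary bounds
$$
\omega_\mu*\omega_\lambda\lesssim\omega_\mu\le(\lambda/\mu)^{1/2}\omega_\lambda. \tag{4}
$$
Since $|\langle D\rangle^\sigma P_\lambda f|\lesssim\lambda^\sigma\omega_\lambda*|P_\lambda f|$, we have $\|\langle D\rangle^\sigma f\|_{L^\infty}+\|f\|_{C_*^\sigma}\lesssim\|f\|_{Z^\sigma}$. Bernstein's inequality gives $H^{\sigma'}\subset Z^\sigma$ for $\sigma'>\sigma+\frac12$.

### Paradifferential calculus

We use the standard calculus [M]; see also [ABZ2, §2.1]. If $a,b$ are symbols of orders $k,k'$ and regularity $W^{\rho,\infty}$ in $x$, then
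$$
T_aT_b-T_{a\#b},\qquad a\#b=\sum_{j<\rho}\frac{1}{i^jj!}\partial_\xi^ja\,\partial_x^jb,
$$
has order $k+k'-\rho$. Its norm is bounded by the product of the symbol seminorms.

If $a$ has order $k$ and is merely bounded in $x$, then $T_aP_\lambda$ has kernel $O(\lambda^k\omega_\lambda(x-y))$ and output frequencies comparable to $\lambda$. Hence $T_a:Z^{\sigma+k}\to Z^\sigma$ is bounded.

For functions $a$, the usual paraproduct estimates give
$$
\|(a-T_a)f\|_{H^{\sigma+\rho'}}+\|T_fa\|_{H^{\sigma+\rho'}}\lesssim\|a\|_{C^\rho}\|f\|_{H^\sigma},\qquad -\rho'\le\sigma\le0,\quad\rho'<\rho. \tag{5}
$$
The Bony remainder $af-T_af-T_fa$ maps $C^\rho\times H^\sigma$ to $H^{\sigma+\rho}$ when $\sigma+\rho>0$. If $a\in C_*^{-1/2}$, then $T_a$ has order $\frac12$. The Hilbert transform $\mathsf H=-i\operatorname{sgn}D$ commutes with paraproducts.

### Results on water waves

We use the following results, valid for $s,\varepsilon$ as in Theorem 2.

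**(A) The Dirichlet–Neumann operator** ([ABZ3, Theorems 3.12 and 5.2], [PN1, §2.1]). The harmonic extension $\phi$ of $f$ satisfies $\|\nabla\phi\|_{L^2}\lesssim\|f\|_{H^{1/2}}$ and $\|\phi\|_{L^\infty}\lesssim\|f\|_{L^\infty}$. For $\frac12\le\sigma\le s$ we have $\|G(\eta)f\|_{H^{\sigma-1}}\lesssim\|f\|_{H^\sigma}$. The map $(\eta,\psi)\mapsto G(\eta)\psi$ is continuous from $\mathcal H^s$ to $L^2$.

Along a smooth family with parameter $r$, the shape derivative formula holds ([ABZ1, §2], [ABZ2, (2.6)]):
$$
\partial_r(G(\eta)\psi)=G(\eta)(\partial_r\psi-B\partial_r\eta)-(V\partial_r\eta)_x. \tag{6}
$$

**(B) The paradifferential reduction** ([PN1], restated in [PN2, §2.1]). There are symbols $\mathfrak q$ and $\mathfrak p=\mathfrak p_0|\xi|^{1/2}+F(\eta_x,\xi)\eta_{xx}$, where $\mathfrak p_0,\mathfrak q$ are powers of $\ell$ and $F$ is smooth and homogeneous of degree $-\frac12$ in $\xi$, such that $\Phi=T_{\mathfrak p}\eta+iT_{\mathfrak q}(\psi-T_B\eta)$ satisfies
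$$
\|(\partial_t+T_V\partial_x+iT_{\mathfrak a})\Phi\|_{H^s}\lesssim n,\qquad \mathfrak a=\Big(1-\frac i2\partial_x\partial_\xi\Big)\big(\ell^{-3/2}|\xi|^{3/2}\big). \tag{7}
$$
The general formula for $\mathfrak a$ also involves the subprincipal symbol of $G(\eta)$, which vanishes for a one-dimensional surface.

**(C) Energy estimates** ([ABZ1], [PN1, §1.2]). Smooth data with positive depth give a smooth solution. It continues as long as $M$, $\|n\|_{L^1}$ and the inverse depth stay bounded. If $M_0$ is the $\mathcal H^s$ norm of the data and $T\le1$, then
$$
M\le\mathcal F\big(M_0+T\mathcal F(M)+\|n\|_{L^1}\big)
$$
for a nondecreasing function $\mathcal F$ depending only on $s,\varepsilon,g,d$. Moreover,
$$
\|(\eta,\psi)\|_{L^\infty\mathcal H^{s+1}}\le C(M,\|n\|_{L^1},d)\,\|(\eta,\psi)(0)\|_{\mathcal H^{s+1}}.
$$

Finally, let $\phi$ be the harmonic extension of $\psi$, and let $\mathcal S=\{\eta-d/2<y<\eta\}$. The surface is uniformly $C^{2+\varepsilon}$. So (A) and the local Schauder and $H^2$ boundary estimates [GT] give
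$$
\|(V,B)\|_{H^1}+\|\nabla^2\phi\|_{L^2(\mathcal S)}\lesssim1,\qquad\|(V,B)\|_{C^{1+\varepsilon}}\lesssim n. \tag{8}
$$
The function $\eta_t=B-V\eta_x$ obeys the same bounds as $V$ and $B$.

## 3. A linear estimate

**Proposition 3.** *Let $T\le1$, and let $W,\beta,\gamma$ be smooth real functions on $[0,T]\times\mathbb R$ with*
$$
W_t+\tfrac32WW_x=\tfrac94\beta_{xx}+3\gamma. \tag{9}
$$
*Assume that $|W|+|\beta_x|\le C_0$ and*
$$
1+\|W\|_{C^{1+\varepsilon}}+\|\beta_x\|_{C^{1/2}}+\|\beta_t\|_{L^\infty}+\|\gamma\|_{W^{1,\infty}}\le m(t),\qquad\|m\|_{L^2(0,T)}\le C_0 .
$$
*Then every $v\in C^1([0,T];H^\infty)$ satisfies*
$$
\|v\|_{L^4Z^{-1/8}}\le C(C_0,\varepsilon)\Big(\|v\|_{L^\infty L^2}+\|(\partial_t+W\partial_x+i|D|^{3/2})v\|_{L^1L^2}\Big).
$$

In the proof, implicit constants depend only on $C_0$ and $\varepsilon$.

### Step 1. Reductions

By subdividing the time interval, we may assume that $T$ is small. Frequencies below a large constant $\lambda_0$ are handled by Bernstein's inequality. The hypotheses are invariant under $(W,\beta,\gamma)(x)\mapsto-(W,\beta,\gamma)(-x)$, so it suffices to treat positive frequencies. In this section $P_\lambda$ denotes the positive-frequency part of the projection.

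Choose a real $\mathfrak d\in C_c^\infty(0,\infty)$ equal to $\xi^{3/2}$ on $[10^{-2},10^2]$, and put
$$
L_\lambda=\partial_t+W\partial_x+\tfrac12W_x+i\lambda^{3/2}\mathfrak d(D/\lambda).
$$
Its propagator $S_\lambda(t,t')$ is unitary on $L^2$.

Let $\tilde P_\lambda$ be a slightly enlarged projection with $P_\lambda\tilde P_\lambda=P_\lambda$. By (5), $(W-T_W)\partial_x$ has norm $O(m)$ on $L^2$. The commutator $[T_W\partial_x,\tilde P_\lambda]$ has norm $O(m)$ and involves only frequencies comparable to $\lambda$. Hence
$$
\Big(\sum_\lambda\|L_\lambda\tilde P_\lambda v\|_{L^2}^2\Big)^{1/2}\lesssim\|(\partial_t+W\partial_x+i|D|^{3/2})v\|_{L^2}+m\|v\|_{L^2}. \tag{10}
$$

Fix a finite set of dyadic frequencies $\lambda\ge\lambda_0$. Let $\mathbb H=\ell^2_\lambda L^2_x$ be the space of families $\mathbf v=(v_\lambda)$ indexed by this set. Operators written without the subscript $\lambda$ act componentwise. Put
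$$
\|\mathbf v\|_Y=\Big\|\sum_\lambda\lambda^{-1/8}\omega_\lambda*|v_\lambda|\Big\|_{L^\infty_x}.
$$
Let $C_*$ be the norm of $PS(\cdot,0):\mathbb H\to L^4([0,T];Y)$. It is finite by Bernstein's inequality. For any interval $J\subset[0,T]$ and $t_0\in J$, Duhamel's formula gives
$$
\|P\mathbf v\|_{L^4(J;Y)}\le C_*\big(\|\mathbf v(t_0)\|_{\mathbb H}+\|L\mathbf v\|_{L^1(J;\mathbb H)}\big). \tag{11}
$$
By (10) and (11), it suffices to prove $C_*\lesssim1$ uniformly in the finite set.

### Step 2. Rays

The rays are the solutions of
$$
\dot X=\tfrac32\nu+\tfrac12W(t,X),\qquad\dot\nu=\gamma(t,X). \tag{12}
$$
This vector field has Lipschitz constant $O(m)$, and $\int_0^Tm\le C_0T^{1/2}$ is small. Thus $|\nu(t)-\nu(t')|\le1$, and the differential of the flow is close to the identity.

Consider the variation with $(\delta X,\delta\nu)=(0,1)$ at time $t'$. It satisfies $\delta\nu\approx1$ and $\frac d{dt}\delta X=\frac32\delta\nu+\frac12W_x\delta X$. Therefore, with $X(t')$ held fixed,
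$$
\frac1{t-t'}\,\frac{\partial X(t)}{\partial\nu(t')}\approx1. \tag{13}
$$

### Step 3. Wave packets

Fix $0<\tau\le T$, an interval $J\subset[0,T]$ of length at most $4\tau$, a time $t_0\in J$, and a frequency $\lambda$ with
$$
\lambda^{3/2}\tau\ge10^4. \tag{14}
$$
Put $h=\tau^{1/2}\lambda^{-1/4}$. Then $\lambda h\ge100$ and $\lambda^{-1/2}\le\tau^{1/3}$.

Choose a real $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi^2=1$. For $\xi\in[\lambda/10,10\lambda]$ define
$$
\Lambda(\xi,\zeta)=(\xi+\zeta)^{3/2}-\xi^{3/2}-\tfrac32\xi^{1/2}\zeta,\qquad
a(t,y,\xi)=\Big(\frac h{2\pi}\Big)^{1/2}\int e^{iy\zeta-i(t-t_0)\Lambda(\xi,\zeta)}\varphi(h\zeta)\,d\zeta .
$$
For $|h\zeta|\le1$, the function $\tau\Lambda$ is bounded together with all its derivatives in $h\zeta$ and $\xi/\lambda$. So for $t\in J$ and all $j,j',l$,
$$
|(\lambda\partial_\xi)^j(h\partial_y)^{j'}a|\lesssim h^{-1/2}\langle y/h\rangle^{-l}. \tag{15}
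$$

For $w=(X_0,\xi_0)\in\mathbb R\times[\lambda/8,8\lambda]$, take the ray with $(X,\nu)(t_0)=(X_0,\xi_0^{1/2})$. Write $\xi=\nu^2$, which stays in $[\lambda/9,9\lambda]$. Define
$$
u_w=e^{i\Theta}a(t,x-X,\xi),\qquad
\Theta=\xi(x-X)-\tfrac23\nu\int_X^xW(t,y)\,dy+\beta(t,x)+\Theta_0(t,w).
$$
The real function $\Theta_0$ is chosen below.

Call a function $r(x,X,\xi)$ *admissible* if, for $\xi\in[\lambda/10,10\lambda]$,
$$
|(\lambda\partial_\xi)^jr|\lesssim h^{-1/2}\langle(x-X)/h\rangle^{-1},\qquad j=0,1,2.
$$
No regularity in $x$ or $X$ is required. We claim that
$$
L_\lambda u_w=(m(t)+\tau^{-2/3})\,e^{i\Theta}\,r(t,x,X,\xi),\qquad r(t,\cdot)\text{ admissible.} \tag{16}
$$
In the following calculation we substitute (12) for $\dot X$ and $\dot\nu$. The remainders are then explicit functions of $(t,x,X,\xi)$, and every $O$-bound remains true after applying $\lambda\partial_\xi$ once or twice.

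Put $k=\Theta_x=\nu^2-\frac23\nu W+\beta_x$. Then $\Theta(x-y)-\Theta(x)=-k(x)y+\rho$, where
$$
\rho=O\big(m(\lambda^{1/2}y^2+|y|^{3/2})\big)\quad\text{and}\quad\rho=O(\lambda^{1/2}|y|).
$$
Together these bounds give $e^{i\rho}-1=O(m\lambda^{-3/2}\langle\lambda y\rangle^3)$.

The kernel of $\lambda^{3/2}\mathfrak d(D/\lambda)$ is $\lambda^{5/2}$ times a Schwartz function of $\lambda y$. By (15) and $\lambda h\ge1$, replacing $e^{i\rho}$ by $1$ in the convolution produces an error equal to $m$ times an admissible function. Up to this error,
$$
e^{-i\Theta}\lambda^{3/2}\mathfrak d(D/\lambda)u_w=\big((k+D_y)^{3/2}a\big)(t,x-X,\xi),
$$
with $k=k(x)$ frozen. The terms $\frac12W_xa$ and $\dot\xi\,\partial_\xi a$ are errors of the same kind.

What remains of $e^{-i\Theta}L_\lambda u_w$ is $iR(D_y)a$, where
$$
R(\zeta)=\big[\Theta_t+Wk+k^{3/2}\big]+\big[\tfrac32k^{1/2}+W-\dot X\big]\zeta+\big[\Lambda(k,\zeta)-\Lambda(\xi,\zeta)\big].
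$$

*First bracket.* Expanding in $1/\nu$ gives
$$
Wk+k^{3/2}=\nu^3+\nu\big(\tfrac32\beta_x-\tfrac12W^2\big)+O(1).
$$
Up to real terms independent of $x$,
$$
\Theta_t=2\nu\gamma(X)(x-X)-\tfrac23\nu\int_X^xW_t-\tfrac23\gamma(X)\int_X^xW+\beta_t.
$$
By (9),
$$
\tfrac23\int_X^xW_t=\big[\tfrac32\beta_x-\tfrac12W^2\big]_X^x+2\int_X^x\gamma .
$$
Choose $\dot\Theta_0$ to cancel $\nu^3$ and the other terms independent of $x$. The first bracket becomes
$$
2\nu\int_X^x(\gamma(X)-\gamma(y))\,dy-\tfrac23\gamma(X)\int_X^xW+\beta_t+O(1).
$$
This is $O(m\langle(x-X)/h\rangle^2)$, because $\lambda^{1/2}h^2=\tau\le1$.

*Second bracket.* We have $\frac32k^{1/2}=\frac32\nu-\frac12W+O(\lambda^{-1/2})$. By (12), the bracket equals
$$
\tfrac12(W(x)-W(X))+O(\lambda^{-1/2})=O(m|x-X|+\lambda^{-1/2}).
$$
The factor $D_y$ costs $h^{-1}$, and $\lambda^{-1/2}h^{-1}\le\tau^{-2/3}$.

*Third bracket.* Since $(k-\xi)/\lambda=O(\lambda^{-1/2})$, this bracket and all its derivatives in $h\zeta$ are $O(\lambda^{-1/2}\tau^{-1})=O(\tau^{-2/3})$.

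These bounds and (15) prove (16).

### Step 4. The parametrix

Take a real $\varrho\in C_c^\infty(1/8,8)$ equal to $1$ on $[1/4,4]$. For $c\in L^2(dw)$ put
$$
E_\lambda(t)c=(2\pi)^{-1/2}\int c(w)\varrho(\xi_0/\lambda)\,u_w(t)\,dw .
$$
We prove three properties of $E_\lambda$. We shall use that, for $b$ supported in $[\lambda/10,10\lambda]$ and $0\le\vartheta\le1$,
$$
\Big|\int e^{i\xi(x-x')-\frac23i\vartheta\xi^{1/2}\int_{x'}^xW}\,b(\xi)\,d\xi\Big|\lesssim\lambda\langle\lambda(x-x')\rangle^{-l}\max_{j\le l}\|(\lambda\partial_\xi)^jb\|_{L^\infty}. \tag{17}
$$
This follows by integration by parts, since $|\int_{x'}^xW|\le C_0|x-x'|$ and $\lambda$ is large.

**(a)** *For $t\in J$, we have $\|E_\lambda(t)\|\lesssim1$ and $\|L_\lambda E_\lambda(t)\|\lesssim m(t)+\tau^{-2/3}$ as operators $L^2(dw)\to L^2(dx)$.*

The change of variables $w\mapsto(X(t),\xi(t))$ has Jacobian comparable to $1$. By (15) and (16), it suffices to bound
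$$
c\mapsto\iint e^{i\Theta}r\,c(X,\xi)\,dX\,d\xi
$$
on $L^2$, for admissible $r$ and $c$ supported in $\lambda/9\le\xi\le9\lambda$. We may cut $r$ off smoothly to $\lambda/10<\xi<10\lambda$.

Write $r=h^{-1/2}\langle(x-X)/h\rangle^{-1}\tilde r$. Cauchy–Schwarz in $X$ bounds the squared norm by a constant times
$$
\int\Big\|\int e^{i\Theta}\tilde r\,c(X,\xi)\,d\xi\Big\|_{L^2_x}^2dX .
$$
For fixed $X$, the inner operator composed with its adjoint has kernel $O(\lambda\langle\lambda(x-x')\rangle^{-2})$, by (17). Schur's test proves (a).

**(b)** *We have $\|E_\lambda(t_0)E_\lambda(t_0)^*-Q_\lambda\|\lesssim\tau^{1/3}$, where $Q_\lambda$ is the multiplier with symbol $\int\varrho((\xi-\zeta)/\lambda)^2\,h\varphi(h\zeta)^2\,d\zeta$.*

Integrating first in $X_0$, we find that the kernel of $E_\lambda(t_0)E_\lambda(t_0)^*$ is
$$
\frac1{2\pi}\int e^{i\zeta(x-x')}h\varphi(h\zeta)^2d\zeta\ \int e^{i\xi(x-x')+i\Delta}\varrho(\xi/\lambda)^2d\xi,\qquad
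\Delta=-\tfrac23\xi^{1/2}\!\int_{x'}^xW+\beta(x)-\beta(x').
$$
With $\Delta$ replaced by $0$, this is the kernel of $Q_\lambda$. The first integral has modulus at most $1$. Write $e^{i\Delta}-1=i\Delta\int_0^1e^{i\vartheta\Delta}d\vartheta$ and use (17). The difference of the kernels is then $O(\lambda^{3/2}|x-x'|\langle\lambda(x-x')\rangle^{-3})$. Its operator norm is $O(\lambda^{-1/2})$, which proves (b).

The symbol of $Q_\lambda$ is a real bump function at scale $\lambda$ and equals $1$ on $[\lambda/2,2\lambda]$. Hence
$$
P_\lambda Q_\lambda=P_\lambda,\qquad\|[L_\lambda,Q_\lambda]\|_{L^2\to L^2}\lesssim m. \tag{18}
$$

**(c)** *Let $t,t'\in J$ with $|t-t'|\ge\tau$. Let $K_\lambda(x,x')$ be the modulus of the kernel of $E_\lambda(t)E_\lambda(t')^*$, convolved with $\omega_\lambda$ in each variable. Summing over the frequencies that satisfy (14),*
$$
\sum_\lambda\lambda^{-1/4}K_\lambda(x,x')\lesssim\tau^{-1/2}.
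$$

By (15) and (4),
$$
K_\lambda\lesssim h^{-1}\int_{\xi_0\approx\lambda}\Big\langle\frac{x-X(t)}h\Big\rangle^{-3/2}\Big\langle\frac{x'-X(t')}h\Big\rangle^{-3/2}dw .
$$
By (13), the map $w\mapsto(X(t),X(t'))$ is injective, and $dw\approx\lambda^{1/2}\tau^{-1}dX(t)\,dX(t')$. Thus
$$
K_\lambda\lesssim\lambda^{1/2}\tau^{-1}h=\lambda^{1/4}\tau^{-1/2}.
$$

All these rays satisfy $|X(t)-X(t')|\approx\lambda^{1/2}\tau$. For given $x,x'$, only $O(1)$ dyadic frequencies have $\lambda^{1/2}\tau\approx|x-x'|$. For every other frequency,
$$
|x-X(t)|+|x'-X(t')|\gtrsim\lambda^{1/2}\tau=h(\lambda^{3/2}\tau)^{1/2},
$$
so the integral gains a factor $(\lambda^{3/2}\tau)^{-1/4}$. These factors are summable by (14), which proves (c).

### Step 5. Closing the estimate

Let $F(t,x)\ge0$ with $\|F\|_{L^{4/3}L^1}\le1$, and let $\mathbf F=(F_\lambda)$ satisfy $|F_\lambda|\le\lambda^{-1/8}\omega_\lambda*F$. By duality, $C_*^2$ is the supremum, over all such $F$ and $\mathbf F$, of
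$$
\Big\|\int_0^TS(0,t)P\mathbf F\,dt\Big\|_{\mathbb H}^2=\sum_\lambda\iint\big\langle S_\lambda(t,t')P_\lambda F_\lambda(t'),P_\lambda F_\lambda(t)\big\rangle\,dt\,dt'. \tag{19}
$$
Put $f(t)=\|F(t)\|_{L^1}$ and $f_I=\|f\|_{L^{4/3}(I)}$. Then $|\int_I\langle\mathbf v,\mathbf F\rangle dt|\le\|\mathbf v\|_{L^4(I;Y)}f_I$.

We use the Whitney decomposition of $[0,T]^2$ off the diagonal. Its squares $I\times I'$ consist of non-adjacent dyadic intervals of equal length $\tau$ with adjacent parents. On such a square $\tau\le|t-t'|\le4\tau$. Each $I$ has at most three partners $I'$.

Fix a square. Bernstein's inequality gives $\|P_\lambda F_\lambda\|_{L^2}\lesssim\lambda^{3/8}f$. So the frequencies violating (14) contribute at most $C\tau^{-1/2}\int_If\int_{I'}f$ to (19).

Now keep only the frequencies satisfying (14), and build $E$ on the convex hull $J$ of $I\cup I'$. Put
$$
\mathbf y_I=\int_IS(t_0,t)P\mathbf F\,dt,\qquad\mathbf c_I=\int_IE(t)^*P\mathbf F\,dt,
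$$
and likewise for $I'$. The contribution to (19) is $\langle\mathbf y_{I'},\mathbf y_I\rangle$. We claim that
$$
\|\mathbf y_I\|\le C_*f_I,\qquad\|\mathbf c_I-E(t_0)^*\mathbf y_I\|+\|(1-Q)\mathbf y_I\|\lesssim C_*\tau^{1/3}f_I. \tag{20}
$$
The first bound follows from (11) by duality. For the other two, apply (11) to
$$
E(t)\mathbf c-S(t,t_0)E(t_0)\mathbf c\qquad\text{and}\qquad\big(QS(t,t_0)-S(t,t_0)Q\big)\mathbf v,
$$
where $\mathbf c,\mathbf v$ are unit vectors. Both functions vanish at $t_0$. By (a) and (18), their images under $L$ have $L^1(J;\mathbb H)$ norm $\lesssim\int_J(m+\tau^{-2/3})\lesssim\tau^{1/3}$. Since $P(QS-SQ)=PS(1-Q)$, pairing with $\mathbf F$ proves (20).

Combining (20), (a) and (b) gives
$$
\langle\mathbf y_{I'},\mathbf y_I\rangle=\langle\mathbf c_{I'},\mathbf c_I\rangle+O(C_*^2\tau^{1/3}f_If_{I'}).
$$
Since $|P_\lambda F_\lambda|\lesssim\lambda^{-1/8}\omega_\lambda*F$, property (c) gives $|\langle\mathbf c_{I'},\mathbf c_I\rangle|\lesssim\tau^{-1/2}\int_If\int_{I'}f$.

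Sum over the squares, using $\sum_{|I|=\tau}f_I^2\le1$ and the Hardy–Littlewood–Sobolev inequality. The quantity (19) is at most a constant times
$$
\iint\frac{f(t)f(t')}{|t-t'|^{1/2}}\,dt\,dt'+C_*^2\sum_{\tau=2^{-j}T}\tau^{1/3}\lesssim1+T^{1/3}C_*^2 .
$$
Thus $C_*^2\lesssim1+T^{1/3}C_*^2$. Since $C_*$ is finite and $T$ is small, $C_*\lesssim1$. This proves Proposition 3. ∎

## 4. The transport coefficient in arclength

**Lemma 4.** *Let $\eta,\psi,f\in H^\infty$. Let $z:\mathbb R\to\mathbb C$ be the graph parametrization or an arclength parametrization of the surface, from left to right. Let $\phi$ be the harmonic extension of $f$. With operators and norms taken in the chosen parameter,*
$$
\big\||z'|\partial_{\mathbf n}\phi-|D|f\big\|_{H^1}\lesssim n\|f\|_{H^{1/2}}. \tag{21}
$$
*Moreover, in the variable $x$,*
$$
\|V+\mathsf HB\|_{H^2}\lesssim n. \tag{22}
$$

*Proof.* Both parametrizations satisfy $|z(a)-z(b)|\approx|a-b|$, $|z''|\lesssim1$ and $\|z''\|_{C^{1/2+\varepsilon}}\lesssim n$. Let $F$ be holomorphic in $\mathcal S$ and smooth up to the surface, and put $\Xi=z'F(z)$. We show that
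$$
\|(1+i\mathsf H)\Xi\|_{H^1}\lesssim n\big(\|\Xi\|_{H^{-1/2}}+\|F\|_{L^2(\mathcal S)}\big). \tag{23}
$$

Take $\vartheta\in C_c^\infty(\mathbb C)$ equal to $1$ near $0$, with support small in terms of $d$ and $M$. The Cauchy–Pompeiu and Plemelj formulas, applied to $\vartheta(z(a)-\cdot)F$, give
$$
\Xi(a)=\frac1{\pi i}\,\mathrm{p.v.}\!\int\frac{z'(a)\vartheta(z(a)-z(b))}{z(a)-z(b)}\,\Xi(b)\,db+z'(a)\mathcal A(z(a)).
$$
Here $\mathcal A$ is the convolution of $F1_{\mathcal S}$ with a fixed function in $C_c^\infty(\mathbb C)$. So the last term has $H^1$ norm $O(\|F\|_{L^2(\mathcal S)})$.

Convolution with $(1-\vartheta(a))/a$ is a bounded, rapidly decreasing Fourier multiplier. It therefore remains to bound, from $H^{-1/2}$ to $H^1$, the operator with kernel
$$
k(a,b)=\frac{z'(a)\vartheta(z(a)-z(b))}{z(a)-z(b)}-\frac{\vartheta(a-b)}{a-b}.
$$
This kernel is supported in $|a-b|\lesssim1$. Away from the diagonal, $k,k_a,k_b,k_{ab}$ are bounded. Near the diagonal $k=Q_a/Q$, where $Q=(z(a)-z(b))/(a-b)$.

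We have $|Q|\approx1$ and $|Q_a|+|Q_b|\lesssim1$. The second derivatives of $Q$ do not change when a quadratic polynomial is subtracted from $z$. Subtracting a Taylor polynomial gives
$$
|Q_{aa}|+|Q_{ab}|\lesssim n|a-b|^{\varepsilon-1/2},\qquad|Q_{aab}|\lesssim n|a-b|^{\varepsilon-3/2}.
$$
Thus both $K=k$ and $K=k_a$ satisfy $|K|\lesssim n|a-b|^{\varepsilon-1/2}$ and $|K_b|\lesssim n|a-b|^{\varepsilon-3/2}$.

Localize $K$ smoothly to $|a-b|\approx\rho$. By Schur's test, this piece has norm $O(n\rho^{\varepsilon+1/2})$ on $L^2$ and $O(n\rho^{\varepsilon-1/2})$ from $H^{-1}$ to $L^2$. By interpolation its norm from $H^{-1/2}$ to $L^2$ is $O(n\rho^\varepsilon)$. Summing over dyadic $\rho\lesssim1$ proves (23).

For (21), take $F=\phi_x-i\phi_y$, so that $\Xi=f'-i|z'|\partial_{\mathbf n}\phi$, and take imaginary parts in (23). The right side is controlled by (A), duality, and the bi-Lipschitz invariance of $H^{1/2}$.

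For (22), take $f=\psi$ and apply (23) to $F'$ in the graph parametrization. Then $\Xi=V_x-iB_x$. Take real parts and use (8). ∎

For a smooth solution, introduce
$$
\alpha=\chi(t,x)=x+\int_{-\infty}^x(\ell-1)\,dx',\qquad\theta=\arctan\eta_x,\qquad\mathbf D=\partial_t+V\partial_x .
$$
In the variables $(t,\alpha)$ we have $\mathbf D=\partial_t+W\partial_\alpha$, where $W=\chi_t+V\ell$. Also $\theta_\alpha=\kappa$.

**Lemma 5.** *As a function of $(t,\alpha)$, $W$ satisfies the hypotheses of Proposition 3 with $m\lesssim n^2$ and $C_0\lesssim1+N^2$.*

*Proof.* We have $|\chi_t|\le\|\eta_x\|_{L^2}\|\eta_{xt}\|_{L^2}\lesssim1$, so $|W|\lesssim1$. Put $z=x+i\eta$. Then $z_\alpha=e^{i\theta}$, $\mathbf Dz=V+iB$ and $[\partial_\alpha,\mathbf D]=W_\alpha\partial_\alpha$. Hence
$$
(V+iB)_\alpha=(W_\alpha+i\mathbf D\theta)e^{i\theta}. \tag{24}
$$
By (8), $W_\alpha$ and $\mathbf D\theta$ are $O(1)$ in $L^2$ and $O(n)$ in $C^\varepsilon$. At fixed $\alpha$, it follows that $\theta_t=\mathbf D\theta-W\kappa=O(n)$. We also have
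$$
\|\kappa\|_{H^{1/2}\cap L^\infty}\lesssim1,\qquad\|\kappa\|_{C^{1/2+\varepsilon}}\lesssim n .
$$

*The equation for $W$.* Write $\mathbf D(V+iB)=(A^\parallel+iA^\perp)e^{i\theta}$. System (1) gives $\mathbf D\psi=\kappa-g\eta+\frac12(V^2+B^2)$. Differentiate this in $x$, using $\psi_x=V+B\eta_x$ and $\mathbf D\eta_x=B_x-V_x\eta_x$. The result is $\mathbf DV+\eta_x\mathbf DB=\kappa_x-g\eta_x$, that is,
$$
A^\parallel=\kappa_\alpha-g\sin\theta.
$$
Apply $\mathbf D$ to (24), multiply by $e^{-i\theta}$ and take real parts. This gives
$$
A^\parallel_\alpha-\kappa A^\perp=(\mathbf DW)_\alpha-(\mathbf D\theta)^2 .
$$
Both $\mathbf DW$ and $A^\parallel$ tend to $0$ as $\alpha\to-\infty$. Therefore
$$
W_t+WW_\alpha=\theta_{\alpha\alpha}-g\sin\theta+\int_{-\infty}^\alpha\big((\mathbf D\theta)^2-\kappa A^\perp\big)\,d\alpha'. \tag{25}
$$

*The normal acceleration.* In the variables $(t,x)$, formula (6) gives
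$$
\eta_{tt}=G(\eta)\Pi-(V\eta_t)_x,\qquad\Pi=\psi_t-B\eta_t=\kappa-g\eta-\tfrac12(V^2+B^2). \tag{26}
$$
Since $B=\mathbf D\eta$,
$$
\ell A^\perp=\eta_{tt}+2V\eta_{xt}+V^2\eta_{xx}=G(\eta)\Pi-V_x\eta_t+V\eta_{xt}+V^2\eta_{xx}.
$$
The last three terms are $O(n)$ in $L^2\cap L^\infty$. Also $\|\Pi\|_{H^{1/2}}\lesssim1$ and $\|\Pi-\kappa\|_{H^1\cap C^{1+\varepsilon}}\lesssim n$. Applying (21) in arclength, we obtain
$$
\big\|A^\perp-|D_\alpha|\kappa\big\|_{L^2\cap L^\infty}\lesssim n. \tag{27}
$$

*The decomposition.* From now on we work in $(t,\alpha)$. Write
$$
\kappa|D|\kappa=\partial_\alpha^3b+\sum_{\mu>\lambda/8}P_\mu\kappa\,|D|P_\lambda\kappa,\qquad b=\sum_{\lambda\ge8}\partial_\alpha^{-3}\big(P_{\le\lambda/8}\kappa\,|D|P_\lambda\kappa\big).
$$
The double sum is $O(\|\kappa\|_{H^{1/2}}^2)$ in $L^1$ and $O(n^2)$ in $L^\infty$. Each summand of $b$ has frequency comparable to $\lambda$. Since $\kappa=O(1)$ and $\kappa_t=\partial_\alpha\theta_t$,
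$$
\|b_\alpha\|_{C^{1/2}}\lesssim\sum_\lambda\lambda^{-1/2}\lesssim1,\qquad\|b_t\|_{L^\infty}\lesssim\sum_\lambda\lambda^{-1}n\lesssim n.
$$
Put $\beta^0=\theta-b$. Then (25) and (27) give $W_t+WW_\alpha=\beta^0_{\alpha\alpha}+\gamma^0$, with
$$
|\beta^0_\alpha|\lesssim1,\qquad\|\beta^0_\alpha\|_{C^{1/2}}+\|\beta^0_t\|_{L^\infty}+\|\gamma^0\|_{W^{1,\infty}}\lesssim n^2. \tag{28}
$$

Finally, $\frac12WW_\alpha=\beta^1_{\alpha\alpha}+\gamma^1$, where
$$
\beta^1=\tfrac14\partial_\alpha^{-1}(1-P_1)W^2,\qquad\gamma^1=\tfrac14P_1(W^2)_\alpha .
$$
This pair also satisfies (28). Only the bound on $\beta^1_t$ needs comment. It follows from
$$
WW_t=(W\beta^0_\alpha)_\alpha-W_\alpha\beta^0_\alpha+W\gamma^0-W^2W_\alpha,
$$
because $\partial_\alpha^{-1}(1-P_1)$ has an integrable kernel. Take $\beta=\frac49(\beta^0+\beta^1)$ and $\gamma=\frac13(\gamma^0+\gamma^1)$. ∎

## 5. Proof of Theorem 2

**Step 1. An equation in $L^2$.** As in [ABZ1], put $\wp=(|\xi|/\ell)^s$ and $u=T_\wp\Phi$. Then $\|u\|_{L^2}\lesssim1$.

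Both $\wp$ and the principal part of $\mathfrak a$ are functions of $|\xi|/\ell$, so their Poisson bracket vanishes. We have $\|\ell\|_{C^{3/2+\varepsilon}}\lesssim n$. Use the calculus with $\rho=\frac32$ for the principal part of $\mathfrak a$, and with $\rho=\frac12$ for its subprincipal part. It shows that $[T_\wp,T_{\mathfrak a}]:H^s\to L^2$ has norm $O(n^2)$. The operators $[T_\wp,T_V\partial_x]$ and $T_{\partial_t\wp}$ have norm $O(n)$ between the same spaces. So (7) gives
$$
\|(\partial_t+T_V\partial_x+iT_{\mathfrak a})u\|_{L^2}\lesssim n^2 .
$$

Let $c=\ell^{-3/4}$. By the calculus, $T_{\mathfrak a}-T_c|D|^{3/2}T_c$ has norm $O(n^2)$ on $L^2$. By (5), the operators $(V-T_V)\partial_x$ and
$$
c|D|^{3/2}c-T_c|D|^{3/2}T_c=(c-T_c)|D|^{3/2}c+T_c|D|^{3/2}(c-T_c)
$$
have norm $O(n)$ on $L^2$. Hence
$$
\|(\mathbf D+i\ell^{-3/4}|D|^{3/2}\ell^{-3/4})u\|_{L^2}\lesssim n^2. \tag{29}
$$

**Step 2. Change of variables.** Define a unitary map $\mathcal J:L^2(dx)\to L^2(d\alpha)$ by $(\mathcal Ju)(\chi(x))=\ell(x)^{-1/2}u(x)$.

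For $-1<\operatorname{Re}r<0$, the kernel of $|D|^r$ is $C_r|x-y|^{-1-r}$, with $C_r=-\pi^{-1}\Gamma(1+r)\sin(\pi r/2)$. So $\mathcal J^*|D|^r\mathcal J-\ell^{-r/2}|D|^r\ell^{-r/2}$ has kernel
$$
\frac{C_r\,(\ell(x)\ell(y))^{-r/2}}{|x-y|^{1+r}}\left[\Big(\frac{\sqrt{\ell(x)\ell(y)}}{\bar\ell(x,y)}\Big)^{1+r}-1\right],\qquad\bar\ell(x,y)=\frac{\chi(x)-\chi(y)}{x-y}.
$$
Since $\ell$ is smooth, the bracket vanishes to second order on the diagonal. After testing against $C_c^\infty$ functions, the identity therefore extends analytically to $-1<\operatorname{Re}r<2$.

Take $r=\frac32$. The trapezoid rule gives
$$
\bar\ell=\tfrac12(\ell(x)+\ell(y))+O(n|x-y|^{3/2+\varepsilon}).
$$
The arithmetic and geometric means of $\ell(x),\ell(y)$ differ by $O(|x-y|^2)$. Thus the kernel is $O(n\min(|x-y|^{\varepsilon-1},|x-y|^{-5/2}))$, and the operator has norm $O(n)$ on $L^2$.

Since also $\mathbf D\ell=O(n)$, (29) shows that $v=\mathcal Ju$ satisfies
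$$
\|(\partial_t+W\partial_\alpha+i|D|^{3/2})v\|_{L^2}\lesssim n^2 .
$$
Lemma 5 and Proposition 3 now give $\|v\|_{L^4Z^{-1/8}}\le C(M,N)$.

**Step 3. Return to $(\eta,\psi)$.** The kernel $k_\lambda(x,\alpha)$ of $P_\lambda\mathcal J^*$ satisfies
$$
|k_\lambda|+\lambda^{-1}|\partial_\alpha k_\lambda|\lesssim\omega_\lambda(\chi(x)-\alpha).
$$
Put $v_\mu^\sharp=\omega_\mu*|P_\mu v|$. Integrate by parts once when $\mu>\lambda$, and use (4) and the fact that $\chi$ is bi-Lipschitz. We get
$$
\omega_\lambda*|P_\lambda\mathcal J^*P_\mu v|\lesssim\min(1,\lambda/\mu)\,(\omega_\lambda*v_\mu^\sharp)\circ\chi\lesssim\min(1,\lambda/\mu)^{1/2}\,v_\mu^\sharp\circ\chi .
$$
Since $\sum_\lambda\lambda^{-1/8}\min(1,\lambda/\mu)^{1/2}\lesssim\mu^{-1/8}$, it follows that $\|u\|_{Z^{-1/8}}\lesssim\|v\|_{Z^{-1/8}}$.

The function $\ell$ is uniformly Lipschitz. Hence $\Phi-T_{1/\wp}u$ is $O(1)$ in $H^{s+1}$, and
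$$
\|\Phi\|_{Z^{s-1/8}}\lesssim1+\|v\|_{Z^{-1/8}}.
$$
Up to terms that are $O(1)$ in $H^{s+1}$, the real and imaginary parts of $\Phi$ are $T_{\mathfrak p_0|\xi|^{1/2}}\eta$ and $T_{\mathfrak q}(\psi-T_B\eta)$. Invert these two elliptic operators in the same way, and use $T_B\eta\in H^{s+1/2}\subset Z^{s-1/8}$. We conclude that
$$
\|\eta\|_{L^4Z^{s+3/8}}+\|\psi\|_{L^4Z^{s-1/8}}\le C(M,N). \tag{30}
$$
This proves the case $q=\infty$. The case $q=2$ is trivial.

For $2<q<\infty$, put $\vartheta=4/p\in(0,1)$ and $\psi_\lambda^\sharp=\omega_\lambda*|P_\lambda\psi|$. Summing two geometric series gives the pointwise bound
$$
\sum_\lambda\lambda^{s-\vartheta/8}\psi_\lambda^\sharp\lesssim\Big(\sup_\lambda\lambda^s\psi_\lambda^\sharp\Big)^{1-\vartheta}\|\psi\|_{Z^{s-1/8}}^\vartheta .
$$
The supremum has $L^2$ norm $O(\|\psi\|_{H^s})$. Since $(1-\vartheta)q=2$ and $\vartheta/8=1/(2p)$,
$$
\|\langle D\rangle^{s-1/(2p)}\psi\|_{L^q}\lesssim\|\psi\|_{H^s}^{1-\vartheta}\|\psi\|_{Z^{s-1/8}}^\vartheta .
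$$
Take the $L^p$ norm in time, and treat $\eta$ in the same way. ∎

## 6. Proof of Theorem 1

The contraction estimate stated in [PN2] does not cover our range of $s$. We prove a substitute in the energy space.

**Lemma 6.** *Let $s>2$. Let $(\eta_0,\psi_0)$ be a smooth solution and $(\eta_1,\psi_1)$ a solution in the class (3). Assume that both have depth at least $d$ and that $|\eta_1-\eta_0|\le d/2$. Let $M$ and $n$ be the sums of the corresponding quantities for the two solutions. Then $e(t)=\|(\eta_1-\eta_0,\psi_1-\psi_0)(t)\|_{H^1\times H^{1/2}}$ satisfies*
$$
e(t)\le Ce(0)\exp\Big(C\int_0^tn\Big),\qquad C=C(s,\varepsilon,g,d,M).
$$

*Proof.* Denote the differences by $\delta\eta,\delta\psi$. Let $V,B,\ell$ belong to the smooth solution, and put $U=\delta\psi-T_B\delta\eta$.

*The first equation.* We claim that
$$
\|\delta\eta_t\|_{H^{-1/2}}\lesssim e,\qquad\delta\eta_t+T_V\delta\eta_x=|D|U+O_{H^1}(ne). \tag{31}
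$$
These are fixed-time statements about $G(\eta_1)\psi_1-G(\eta_0)\psi_0$. By mollification and (A), it suffices to prove them for smooth pairs.

Join the pairs by the segment $(\eta_r,\psi_r)$, $0\le r\le1$, with surface velocities $V_r,B_r$. By (6),
$$
\partial_r(G(\eta_r)\psi_r)=G(\eta_r)(\delta\psi-B_r\delta\eta)-(V_r\delta\eta)_x .
$$
This is $O(e)$ in $H^{-1/2}$, which gives the first claim. The formulas defining $V$ and $B$ then give $\|(V_r-V,B_r-B)\|_{H^{-1/2}}\lesssim e$.

Each of the following operations changes the right side by $O_{H^1}(ne)$.

1. Replace $G(\eta_r)$ by $|D|$, using (21).
2. Drop the Bony remainders of $B_r\delta\eta$ and $V_r\delta\eta$, which are $O_{H^2}(ne)$.
3. Drop $|D|T_{\delta\eta}B_r+\partial_xT_{\delta\eta}V_r=\partial_xT_{\delta\eta}(V_r+\mathsf HB_r)$, using (22).
4. Replace $T_{B_r}\delta\eta$ and $T_{V_r}\delta\eta$ by $T_B\delta\eta$ and $T_V\delta\eta$, using (5) and $\|\delta\eta\|_{C^{5/2+\varepsilon}}\le n$.
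5. Drop $T_{V_x}\delta\eta$.

What remains is $|D|U-T_V\delta\eta_x$. Integrating in $r$ proves (31).

*The second equation.* Regard $\frac12\psi_x^2-\frac12\ell^2B^2$ as a smooth function of $(\psi_x,\eta_x,\eta_t)$. Its gradient is $(V,-VB,-B)$. The differences of its three arguments are $O(e)$ in $H^{-1/2}$ and $O(n)$ in $C^{1+\varepsilon}$. By (5), the product of any two of them is $O_{H^{1/2}}(ne)$. The coefficients in the quadratic Taylor remainder are bounded in $\mathbb R+H^1$, so they are multipliers of $H^{1/2}$.

Similarly $\|(\delta\eta_x)^2\|_{H^{3/2}}\lesssim ne$. Since $H^{3/2}$ is an algebra, $\delta\kappa=(\ell^{-3}\delta\eta_x)_x+O_{H^{1/2}}(ne)$. Using (5) again for the linear terms, we obtain
$$
\delta\psi_t=(\ell^{-3}\delta\eta_x)_x-T_V\delta\psi_x+T_{VB}\delta\eta_x+T_B\delta\eta_t+O_{H^{1/2}}(ne).
$$

For the smooth solution, (26) and (21) give $\eta_{tt}=|D|\kappa+O_{L^\infty}(n)$ and $\psi_{xt}=\kappa_x+O_{L^\infty}(n)$. Differentiating the formula for $B$ therefore gives $\|B_t\|_{C_*^{-1/2}}\lesssim n$. Hence $T_{B_t}\delta\eta=O_{H^{1/2}}(ne)$. By the calculus, $T_{VB}\delta\eta_x-T_V\partial_xT_B\delta\eta$ obeys the same bound. Thus
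$$
U_t+T_VU_x=(\ell^{-3}\delta\eta_x)_x+O_{H^{1/2}}(ne). \tag{32}
$$

*The energy.* Put
$$
\mathcal E=\int\Big(\ell^{-3}(\delta\eta_x)^2+U|D|U+(\delta\eta)^2+(P_1U)^2\Big)dx\approx e^2 .
$$
Since $s>2$, we have $(\delta\eta_t,U_t)\in L^\infty(H^1\times H^{1/2})$, so $\mathcal E$ is Lipschitz in time. Differentiate it using (31) and (32).

In the derivative of the first two terms, the contributions of $|D|U$ and $(\ell^{-3}\delta\eta_x)_x$ cancel after an integration by parts. The transport term for $\delta\eta$ contributes $O(ne^2)$, by (5) and an integration by parts. The transport term for $U$ does too, since the symmetric part of $|D|T_V\partial_x$ has order $1$ and norm $O(n)$. The remaining terms are $O(ne^2)$, using $\ell_t=O(n)$. So $\mathcal E'\lesssim n\mathcal E$, and Gronwall's inequality completes the proof. ∎

Now let $s>17/8$ and fix $0<\varepsilon<\min(s-\frac{17}8,\frac12)$.

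**Uniform lifespan.** Consider a smooth solution. Since $2+\varepsilon<s-\frac18$, interpolation gives some $\vartheta<1$ with
$$
n\lesssim1+\big(\|\eta\|_{Z^{s+3/8}}+\|\psi\|_{Z^{s-1/8}}\big)^\vartheta .
$$
As long as the depth is at least $d/2$, estimates (30), (C) and (8) give
$$
N\le T^{(1-\vartheta)/4}C(M,N),\qquad M\le\mathcal F\big(M_0+T\mathcal F(M)+T^{3/4}N\big),\qquad|\eta(t)-\eta(0)|\le TC(M).
$$
A continuity argument and the continuation criterion in (C) yield a time $T>0$, depending only on $s,g,d,M_0$, on which the solution exists and satisfies
$$
M\le M_0+\mathcal F(M_0+1),\qquad N\le1,\qquad|\eta(t)-\eta(0)|\le d/20 .
$$

**Existence and the estimates.** We use frequency envelopes, as in [IT]. Given data $Y^0\in\mathcal H^s$ and $j$ large, let $Y_j$ be the smooth solution on $[0,T]$ with data $P_{\le2^j}Y^0$. Put
$$
c_j=\sum_k2^{-|j-k|/2}\|P_{2^k}Y^0\|_{\mathcal H^s},
$$
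so that $(c_j)\in\ell^2$. By (C) and Lemma 6,
$$
\|Y_j\|_{L^\infty\mathcal H^{s+1}}\lesssim2^jc_j,\qquad\|Y_{j+1}-Y_j\|_{L^\infty\mathcal H^{1/2}}\lesssim2^{-j(s-1/2)}c_j .
$$
Hence $\|P_{2^k}(Y_{j+1}-Y_j)\|_{L^\infty\mathcal H^s}\lesssim2^{-|j-k|}c_j$. So $Y_j$ converges in $C([0,T];\mathcal H^s)$ to a limit $Y$, with
$$
\|Y-Y_j\|_{L^\infty\mathcal H^s}^2\lesssim\sum_{k\ge j}c_k^2. \tag{33}
$$
By (A), $Y$ solves (1). The bounds (30) and (2) pass to the limit by Fatou's lemma. In particular, $Y$ belongs to the class (3).

**Uniqueness.** Compare any solution in the class (3) having the same data with $Y_j$, decreasing $\varepsilon$ if necessary. On a short time interval Lemma 6 applies. Letting $j\to\infty$ shows that this solution equals $Y$ there. The argument can be restarted at any time at which the two solutions agree, so they agree on $[0,T]$.

**Continuous dependence.** The right side of (33) tends to $0$ uniformly on compact sets of data. For fixed $j$, Lemma 6 and interpolation with the $\mathcal H^{s+1}$ bound show that $Y^0\mapsto Y_j$ is continuous into $C([0,T];\mathcal H^s)$. Hence $Y^0\mapsto Y$ is continuous. This proves Theorem 1. ∎
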